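# The sharp number of delays for realizing toroidal normal forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and LeBlanc determined how many delays are needed to realize all radial normal forms by a scalar delay equation with simple, nonresonant critical roots. They left open the cases of systems, resonances and Jordan blocks. We remove all three restrictions. For every centre matrix $B$ we give an explicit number $d(B)$ of delays that suffices for every system with that centre matrix, and we prove that no smaller number does. For every scalar equation the exact number is $m-r$, where $m$ is the dimension of the centre space and $r$ is the rational rank of the critical frequencies. We also find the exact number for generic systems with cyclic centre matrix, and we give explicit conditions on the delays that work for all orders at once.

## 1. The problem and the results

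### 1.1 Setting

Let $L:C([-R,0],\mathbb R^n)\to\mathbb R^n$ be bounded and linear, with characteristic matrix $\Delta(\lambda)=\lambda\,\mathrm{Id}-L(e^{\lambda\,\cdot}\,\mathrm{Id})$. Let $\Lambda\ne\emptyset$ be the set of zeros of $\det\Delta$ on the imaginary axis, and let $m$ be the dimension of the centre space. The usual dual bases of the centre space and its adjoint [HV, Ch. 7] have the form
$$\Phi(\theta)=Ce^{B\theta},\qquad \Psi(\theta)=e^{-B\theta}P,$$
where $C,B,P$ are real matrices of sizes $n\times m$, $m\times m$ and $m\times n$. Because these are bases, the *critical triple* $(C,B,P)$ is *minimal*: $\ker C$ contains no nonzero $B$-invariant subspace, and $\operatorname{im}P$ lies in no proper one.

Write $B=S+N$ for the Jordan decomposition, in coordinates in which $S$ is skew-symmetric. The closure $T$ of $\{e^{tS}\}$ is a torus of dimension
$$r=\dim_{\mathbb Q}\operatorname{span}_{\mathbb Q}\Lambda .$$
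Its Lie algebra is denoted $\mathfrak t$. Put $\rho=r$ if $N=0$, and $\rho=r+1$ otherwise.

For $\tau\in[-R,0]^d$ and parameters $\mu\in\mathbb R^s$, consider
$$\dot z(t)=Lz_t+F_0(z_t,\mu)+\eta\big(z(t+\tau_1),\dots,z(t+\tau_d),\mu\big).\tag{1}$$
Here $F_0$ is a fixed smooth map vanishing to second order at $(0,0)$, for instance $F_0=0$. The polynomial map $\eta$, with terms of degrees $2,\dots,\ell$, is ours to choose. A value $\tau_i=0$ counts as a delay.

Put $\mathcal L_Yf=D_xf\cdot Yx-Yf$. As in [CL1], we normalize the equation on the centre manifold so that its nonlinear terms lie in $\ker\mathcal L_{B^\top}$ [E]. At each degree we use a fixed linear right inverse of $\mathcal L_B$ on its range. The normal form commutes with $T$.

A field $\sum_a f_a(x,\mu)X_ax$, with $X_a\in\mathfrak t$ and $f_a$ polynomial, is called *angular*. The *radial part* of a normal form is its class modulo angular fields. This is exactly the information in the induced equation on the orbit space $\mathbb R^m/T$ (see §2). For simple nonresonant roots it is the radial part of [CL1]. At a resonance it also contains the equations for the resonant phase differences.

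Let $\mathcal F_\tau$ be the map that sends $\eta$ to the radial part of the normal form of (1) in degrees $2,\dots,\ell$.

**Definition.** The vector $\tau$ is *$\ell$-universal* if $\mathcal F_\tau$ is a surjective submersion for every $s$ and every $F_0$. It is *fully $\ell$-universal* if the same holds for the whole normal form, angular terms included.

Thus universal delays realize every radial jet and every unfolding, and they preserve codimensions.

### 1.2 Known results

Let $E_\tau$ be the $nd\times m$ matrix with blocks $Ce^{B\tau_1},\dots,Ce^{B\tau_d}$.

* Hale [H], for $n=1$, and Faria and Magalhães [FM2], for systems, proved that all jets can be realized. It is enough that $E_\tau$ be injective. This requires $nd\ge m$, and it gives $d=m$ for scalar equations.
* Faria and Magalhães [FM3] and Buono and Bélair [BB] showed that fewer delays realize the low-order radial terms at Hopf, zero-Hopf and nonresonant double Hopf points.
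* Choi and LeBlanc [CL1, Theorems 5.2–5.4] treated $n=1$ with simple roots $\pm \mathrm i\omega_1,\dots,\pm \mathrm i\omega_p$, rationally independent $\omega_j$, and possibly a simple zero root. For each $\ell$, an open dense set of $p$ delays ($p+1$ with the zero root) realizes all radial jets. Fewer delays fail for large $\ell$. They added saddle-node unfoldings in [CL2].

Related results concern linear unfoldings [BL] and the triple zero root of a class of second-order equations [L]. To my knowledge, [CL1, CL2] are the best general results that go below the injectivity bound. The two open problems at the end of [CL1] ask for the extension to systems, and to resonances and Jordan blocks.

### 1.3 New results

Let $\nu$ be the degree of the minimal polynomial of $B$. Let $\Lambda_1\subset\Lambda$ consist of the eigenvalues that have exactly one Jordan block of the largest size occurring for that eigenvalue. Define
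$$r_1=\dim_{\mathbb Q}\operatorname{span}_{\mathbb Q}\Lambda_1,\qquad\boxed{\,d(B)=\nu-r_1\,}.$$
Since $r-r_1\le|\Lambda\setminus\Lambda_1|\le m-\nu$, we have $d(B)\le m-r$. Equality holds if $B$ is *cyclic*, that is, if it has one block per eigenvalue. By minimality, $B$ is always cyclic when $n=1$.

**Theorem 1 (all systems, all spectra).** Let $n$, $L$ and $\ell\ge2$ be arbitrary, and let $d=d(B)$. Then every $\tau$ in an open dense subset of $[-R,0]^d$ of full measure is $\ell$-universal.

The delays can be taken equally spaced. Suppose $h>0$ and the numbers $e^{h\lambda}$, $\lambda\in\Lambda$, are distinct. Then all but finitely many of the vectors $(\sigma,\sigma+h,\dots,\sigma+(d-1)h)$ in $[-R,0]^d$ are $\ell$-universal.

**Theorem 2 (sharpness).**

(a) For every scalar equation, if $d<m-r$ and $s\ge1$, then $\mathcal F_\tau$ is not onto for any $\tau$, already for $\ell=2$.

(b) For every real matrix $B$ with spectrum on the imaginary axis, there is a system with centre matrix $B$ for which the same conclusion holds whenever $d<d(B)$ and $s\ge1$.

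(c) For every system, if $nd<m-\rho$, then $\mathcal F_\tau$ is not onto for large $\ell$, even when $s=0$.

For scalar equations this gives, for example:

| Critical roots | Bound from [H] | Exact number |
|---|---|---|
| Resonant double Hopf, including $1{:}1$ | $4$ | $3$ |
| Triple Hopf with the single relation $\omega_3=\omega_1+\omega_2$ | $6$ | $4$ |
| Zero of multiplicity $k$ and $p$ simple nonresonant pairs | $k+2p$ | $k+p$ |

The setting of [CL1] is the last line with $k\le1$.

The good set of delays in [CL1] is not explicit and depends on $\ell$. The next theorem gives a finite test that covers all orders. Note that a cyclic matrix has only finitely many invariant subspaces.

**Theorem 3 (one test for all orders).** Let $B$ be cyclic. Suppose that $E_\tau$ is injective on every $B$-invariant subspace of $\mathbb C^m$ of dimension $m-\rho$. Put $\mathcal D_\tau=\{M\in\mathbb C[B]:E_\tau MP=0\}$.

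(a) If $\mathcal D_\tau=0$, then $\tau$ is fully $\ell$-universal for every $\ell$.

(b) Suppose that the distinct positive frequencies are rationally independent, and that no nonzero $M\in\mathcal D_\tau$ satisfies $\operatorname{tr}(XM)=0$ for all $X\in\mathfrak t$. Then $\tau$ is $\ell$-universal for every $\ell$.

In the setting of [CL1], the hypotheses of Theorem 3(b) say that all $d\times d$ minors of $(e^{\lambda\tau_i})_{i\le d,\lambda\in\Lambda}$ are nonzero and that
$$\det\Big(\operatorname{Re}\frac{e^{\lambda\tau_i}}{\Delta'(\lambda)}\Big)_{i\le d,\ \lambda\in\Lambda,\ \operatorname{Im}\lambda\ge0}\ne0.\tag{2}$$

**Theorem 4 (generic systems).** Let $n\ge2$, let $B$ be cyclic, and put $d=\lceil (m-\rho)/n\rceil$. For $(C,P)$ in a nonempty Zariski open set, there is an open dense set of $\tau\in[-R,0]^d$ that are fully $\ell$-universal for every $\ell$.

By Theorem 2(c) this number is exact. Every minimal triple comes from a delay system (Lemma 10). For example, a single delay in a generic planar system realizes the entire nonresonant double Hopf normal form, to every order.

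The main step in the proofs is Proposition 7. Using Bézout's theorem, it shows that obstructions to realization, of any degree, are combinations of linear maps.

## 2. Obstructions

Put
$$U=\mathbb C^m,\qquad A=B^\top,\qquad \mathcal A=\mathbb C[A],\qquad \psi=P^\top,\qquad W_1=\operatorname{im}C^\top .$$
The algebra $\mathcal A$ has dimension $\nu$ and has finitely many ideals. A *submodule* is an $A$-invariant subspace. Minimality now reads:

> **(M)** $W_1$ generates the module $U$, and $\ker\psi$ contains no nonzero submodule.

Let $U_\lambda$ be the generalized eigenspaces of $A$. We have $\mathfrak t^\top=\mathfrak t$. By Kronecker's theorem, $\mathfrak t_{\mathbb C}$ consists of the operators that act on each $U_\lambda$ as the scalar $\phi(\lambda)$, where $\phi:\operatorname{span}_{\mathbb Q}\Lambda\to\mathbb C$ is $\mathbb Q$-linear.

Let $G\subset\mathcal A^\times$ be the Zariski closure of $\{e^{tA}\}$. By the Jordan decomposition in algebraic groups [Bo], $G=\exp(\mathfrak t_{\mathbb C}+\mathbb CN^\top)$. So $G$ is connected of dimension $\rho$, it spans $\mathcal A$, and its elements have determinant $1$.

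There are at least $2r$ nonzero eigenvalues. If $N\neq0$, the nontrivial Jordan blocks add at least $2$ more to $\nu$. Hence
$$2\rho\le\nu.\tag{3}$$

For $\tau\in\mathbb R^d$ put $W(\tau)=\operatorname{im}E_\tau^\top=\sum_i e^{\tau_iA}W_1$. An *obstruction* for $\tau$ is a nonzero homogeneous polynomial map $\Gamma:U\to U$ such that

* **(O1)** $\Gamma(g\xi)=g\Gamma(\xi)$ for all $g\in G$;
* **(O2)** $\psi\Gamma$ vanishes on $W(\tau)$;
* **(O3)** $\operatorname{div}(X\Gamma)=0$ for all $X\in\mathfrak t_{\mathbb C}$.

**Lemma 5.** If there is no obstruction of degree at most $\ell$, then $\tau$ is $\ell$-universal. If no nonzero $\Gamma$ of degree at most $\ell$ satisfies (O1) and (O2), then $\tau$ is fully $\ell$-universal. If there is an obstruction of degree $1$ and $s\ge1$, then $\mathcal F_\tau$ is not onto for $\ell=2$.

*Proof.* On homogeneous fields of a given degree we use, as in [E], the nondegenerate pairing $\langle f,\Gamma\rangle=\sum_q f_q(\partial)\Gamma_q$. It is a scalar product on real fields, and the adjoint of $\mathcal L_B$ is $\mathcal L_A$. The projection $\pi$ onto $\ker\mathcal L_A$ along $\operatorname{im}\mathcal L_B$ is therefore a polynomial in $\mathcal L_B\mathcal L_A$. Both factors preserve angular fields, because $A$ and $B$ commute with $\mathfrak t$. So the radial part of $\pi f$ vanishes exactly when $f\in\operatorname{im}\mathcal L_B+\{\text{angular fields}\}$.

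By the normal form theorem of Faria and Magalhães [FM1], the degree $j$ term of the normal form of (1) is
$$\pi\big(P\eta_j(E_\tau x,\mu)\big)+\big(\text{a polynomial function of }\eta_2,\dots,\eta_{j-1}\big),$$
where $\eta_j$ is the degree $j$ part of $\eta$. Thus $\mathcal F_\tau$ is a polynomial map, and it is triangular with linear diagonal blocks. If these blocks are onto, it is a surjective submersion. For $\ell=2$ it is affine.

The blocks split according to the monomials in $\mu$. On fields of degree $j$ in $x$, where $0\le j\le\ell$, surjectivity means that
$$\operatorname{im}\mathcal L_B+\{P\eta(E_\tau x)\}+\{\text{angular fields}\}\tag{4}$$
is the whole space. We complexify and compute the annihilators of the three summands. The first is $\ker\mathcal L_A$, which is described by (O1). For the other two we have
$$\langle Pu\,(y^\top E_\tau x)^j,\Gamma\rangle=j!\,u^\top\psi\Gamma(E_\tau^\top y),\qquad
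\langle f(x)Xx,\Gamma\rangle=f(\partial)\operatorname{div}(X^\top\Gamma).$$
Powers of linear forms span the homogeneous polynomials, so these annihilators are described by (O2) and (O3). For the whole normal form, omit the third summand. ∎

Terms linear in $\mu$, as in the saddle-node unfoldings of [CL2], can be included by giving $\mu$ weight $2$. The triangular structure and the spaces (4) are unchanged.

We shall use the following division principle.

> **(D)** Let $v_1,\dots,v_k$ be polynomial maps on a complex vector space whose values are linearly independent outside an algebraic set of codimension at least $2$. If the values of a polynomial map $v$ lie in their span on a Zariski dense set, then $v=\sum f_iv_i$ with unique polynomials $f_i$.

Indeed, $v\wedge v_1\wedge\dots\wedge v_k$ vanishes identically. By Cramer's rule the $f_i$ are regular outside the exceptional set, so they extend to polynomials.

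As a first application, let $X_a$ be a basis of $\mathfrak t$. The vectors $X_ax$ are independent unless the spectral components of $x$ at some pair $\pm\lambda\ne0$ both vanish. By (D), the angular fields are therefore exactly the polynomial fields tangent to the $T$-orbits. This justifies the description of the radial part in §1.1.

## 3. Reduction to linear maps

The next lemma adapts the classical fact that a general linear section of a nondegenerate variety is nondegenerate. Here the section may only be moved by units of $\mathcal A$.

**Lemma 6.** Let $\mathcal W\subset\mathcal A$ be a subspace with $\mathcal W+I=\mathcal A$ for every ideal $I$ of dimension $\rho$. Then, for all $b$ in a nonempty Zariski open subset of $\mathcal A^\times$, the space $b^{-1}\mathcal W$ is spanned by elements of $G$.

*Proof.* If $\rho=0$, then $\mathcal A=\mathbb C$ and the claim is trivial. Let $\rho\ge1$. A general $(\nu-\rho)$-dimensional subspace of $\mathcal W$ is complementary to each of the finitely many ideals of dimension $\rho$, and finitely many such subspaces span $\mathcal W$. So we may assume that $\mathcal W$ has codimension $\rho$.

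Only finitely many scalars lie in $G$. Hence its image $\mathbb PG$ is a smooth closed subgroup of $\mathcal A^\times/\mathbb C^\times$ of dimension $\rho$. Let $Y$ be its closure in $\mathbb P(\mathcal A)$. Then $Y$ is irreducible and lies in no hyperplane. Put $\Pi_b=\mathbb P(b^{-1}\mathcal W)$.

*For general $b$, the space $\Pi_b$ misses $Y\setminus\mathbb PG$.* Fix $[y]\in Y\setminus\mathbb PG$.

* If $\dim\mathcal Ay\le\rho$, then $\mathcal Ay$ lies in an ideal of dimension $\rho$. So $\mathcal Ay\cap\mathcal W=0$, and no unit $b$ satisfies $by\in\mathcal W$.
* Otherwise $\mathcal Ay$ contains an ideal of dimension $\rho$. Then $by\in\mathcal W$ imposes $\rho$ independent linear conditions on $b$.

Since $\dim(Y\setminus\mathbb PG)<\rho$, the pairs $([y],b)$ with $by\in\mathcal W$ form a set of dimension less than $\nu$. This proves the claim.

By Kleiman's theorem [K], in characteristic zero a general translate of a smooth subvariety of a homogeneous space is transverse to a given smooth subvariety. Apply it in $\mathcal A^\times/\mathbb C^\times$. For general $b$, the space $\Pi_b$ then meets $Y$ transversally at smooth points. By Bézout's theorem there are exactly $\deg Y$ such points.

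Suppose that they all lie in a hyperplane $\Pi'$ of $\Pi_b$. Let $p:Y\setminus\Pi'\to\mathbb P^\rho$ be the projection from $\Pi'$. The closure of its image is irreducible and lies in no hyperplane.

Take $y\in Y\cap\Pi_b$. By transversality, the projective tangent space of $Y$ at $y$ meets $\Pi'$ only in $y$. It therefore projects onto a hyperplane of $\mathbb P^\rho$. Each point of this hyperplane is a limit of $p$ along a curve in $Y$ through $y$. So the closure of the image strictly contains a hyperplane, and $p$ is dominant.

A general fibre of $p$ is thus finite and nonempty. The corresponding linear space through $\Pi'$ has codimension $\rho$ and meets $Y$ in a finite set of more than $\deg Y$ points. This contradicts Bézout's theorem. Hence $\mathbb PG\cap\Pi_b$ spans $\Pi_b$. ∎

For a subspace $W\subset U$, define
$$\mathcal D(W)=\{M\in\operatorname{End}(U):MA=AM,\ \psi MW=0\}.$$

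**Proposition 7.** Suppose that

1. some $w\in U$ satisfies $Iw+W=U$ for every ideal $I$ of dimension $\rho$;
2. $W$ contains a submodule $U^\circ$ such that $U/U^\circ$ is cyclic.

Let $\Gamma$ be a polynomial map that satisfies (O1) and $\psi\Gamma|_W=0$. Then $\Gamma(\xi)\in\mathcal D(W)\xi$ for a Zariski dense set of $\xi\in U$.

*Proof.* Let $\Omega$ be the set of $\xi$ that have property 1 and generate $U/U^\circ$. It is nonempty, Zariski open and stable under $\mathcal A^\times$.

Put $\mathcal W_\xi=\{a\in\mathcal A:a\xi\in W\}$. For $\xi\in\Omega$ this space satisfies the hypothesis of Lemma 6. Indeed, for any $a\in\mathcal A$ there is $a'\in I$ with $(a-a')\xi\in W$. Also $\mathcal W_{b\xi}=b^{-1}\mathcal W_\xi$. So the points $\xi\in\Omega$ for which $\mathcal W_\xi$ is spanned by elements of $G$ are Zariski dense.

Fix such a point. For $g\in G\cap\mathcal W_\xi$ we have $\psi g\Gamma(\xi)=\psi\Gamma(g\xi)=0$. By linearity,
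$$a\in\mathcal A,\quad a\xi\in W\quad\Longrightarrow\quad\psi a\Gamma(\xi)=0.\tag{5}$$
If $a\xi\in U^\circ$, then (5) applies to every multiple of $a$, and (M) gives $a\Gamma(\xi)=0$. Therefore
$$M(a\xi+u)=a\Gamma(\xi)\qquad(a\in\mathcal A,\ u\in U^\circ)$$
is a well-defined endomorphism of $U=\mathcal A\xi+U^\circ$, and it commutes with $A$. It lies in $\mathcal D(W)$ by (5), and $M\xi=\Gamma(\xi)$. ∎

The next lemma brings in condition (O3).

**Lemma 8.** Fix a basis of $U$ in which $\mathfrak t_{\mathbb C}$ is diagonal. Let $\mathcal D$ be a linear space of upper triangular matrices such that $M\mapsto M\xi$ is injective on $\mathcal D$ for $\xi$ outside an algebraic set of codimension at least $2$. Let $\Gamma\neq0$ be homogeneous of degree $j$, satisfy (O3), and satisfy $\Gamma(\xi)\in\mathcal D\xi$ on a Zariski dense set. Then, uniquely,
$$\Gamma(\xi)=\sum_{|\alpha|=j-1}\xi^\alpha M_\alpha\xi,\qquad M_\alpha\in\mathcal D.$$
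For the lexicographically largest $\alpha$ with $M_\alpha\ne0$,
$$\sum_{q=1}^m(\alpha_q+1)X_{qq}(M_\alpha)_{qq}=0\qquad\text{for all }X\in\mathfrak t_{\mathbb C}.\tag{6}$$

*Proof.* The expansion follows from (D). For an upper triangular matrix $H$,
$$\operatorname{div}(\xi^\alpha H\xi)=\Big(\sum_q(\alpha_q+1)H_{qq}\Big)\xi^\alpha+\text{lexicographically smaller monomials}.$$
So the left side of (6) is the coefficient of $\xi^\alpha$ in $\operatorname{div}(X\Gamma)$. ∎

## 4. Proof of Theorem 1

Let $\nu_\lambda\ge\nu'_\lambda$ be the sizes of the two largest Jordan blocks at $\lambda$, with $\nu'_\lambda=0$ if there is only one block. Then $\nu=\sum\nu_\lambda$. Put $\nu'=\sum\nu'_\lambda$. Since $\Lambda_1=-\Lambda_1$, we have $\nu-\nu'\ge|\Lambda_1|\ge2r_1$. Thus $d=\nu-r_1$ satisfies
$$2d\ge\nu+\nu',\qquad d\ge\nu',\qquad d\ge\nu-\rho\ge1.\tag{7}$$

We need a version of the familiar argument with observability indices.

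**Lemma 9.** Let $Z$ be an endomorphism of a finite-dimensional complex space $V$, and let $o$ be a linear map defined on $V$. Put $V_j=\{v:oZ^iv=0\text{ for }0\le i<j\}$. Suppose that $\bigcap_jV_j=0$ and $\dim V_{\nu'}\le\nu-\nu'$. If $k=\dim V_d>0$, then $V_d$ has a basis $v,Zv,\dots,Z^{k-1}v$, and $\dim\mathbb C[Z]v\ge d+k$.

*Proof.* The map $Z$ induces injections $V_{j+1}/V_{j+2}\to V_j/V_{j+1}$. If $\dim V_d/V_{d+1}\ge2$, then (7) gives
$$\dim V_{\nu'}\ge2(d+1-\nu')>\nu-\nu',$$
a contradiction. So $V_j/V_{j+1}$ has dimension $1$ for $d\le j<d+k$, and $V_{d+k}=0$. Take $0\ne v\in V_{d+k-1}$. Then $Z^iv\in V_{d+k-1-i}\setminus V_{d+k-i}$ for $0\le i<d+k$. Both claims follow. ∎

Fix $h$ as in the theorem and put $Z=e^{hA}$. Its eigenvalues $z_\lambda=e^{h\lambda}$ are distinct, and it has the same block sizes as $A$. Hence $\mathbb C[Z]=\mathcal A$. Put
$$W_j=\sum_{0\le i<j}Z^iW_1,\qquad \mathcal D=\mathcal D(W_d).$$

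### Step 1. The space $W_d$ satisfies the hypotheses of Proposition 7.

Since $W_1$ generates $U$, no nonzero ideal kills $W_1$. There are finitely many ideals, so a general $w\in W_1$ has zero annihilator. By the cyclic decomposition theorem, the minimal polynomial of $Z$ on $U/\mathcal Aw$ has degree $\nu'$. Therefore
$$W_{\nu'}+\mathcal Aw=U.\tag{8}$$

If $I$ is an ideal of dimension $\rho$, then $1,Z,\dots,Z^{d-1}$ span $\mathcal A/I$, by (7). So $Iw+W_d$ contains $\mathcal Aw+W_{\nu'}=U$. This is hypothesis 1.

The space $W_{\nu'}$ contains the independent vectors $Z^iw$, $i<\nu'$. By (8), its codimension is at most $\nu-\nu'$. Apply Lemma 9 to $V=U^*$, with $o$ the restriction to $W_1$, so that $V_j=W_j^\perp$. It shows that $W_d^\perp$ lies in a cyclic submodule of $U^*$. The annihilator $U^\circ$ of that submodule lies in $W_d$. The quotient $U/U^\circ$ is dual to a cyclic module, so it is cyclic. This is hypothesis 2.

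### Step 2. The structure of $\mathcal D$.

Apply Lemma 9 to the space $V$ of matrices commuting with $A$. Here $Z$ acts by multiplication and $o(M)=\psi M|_{W_1}$. Then $V_j=\mathcal D(W_j)$, and $\bigcap_j V_j=0$ by (M). We must check the bound on $\dim V_{\nu'}$.

By (M), the rows of $\psi$ generate $U^*$. As in Step 1, a general linear combination $\psi_1$ of these rows has zero annihilator. By duality, the minimal polynomial of $Z$ on $U'=\{\xi:\psi_1\mathcal A\xi=0\}$ has degree $\nu'$.

Suppose that $M\in V_{\nu'}$ satisfies the $\nu-\nu'$ further equations
$$\psi_1Z^iMw=0,\qquad\nu'\le i<\nu.$$
Then $Mw\in U'$. So $\mathcal AMw$ is spanned by the vectors $Z^iMw$ with $i<\nu'$, and these lie in $\ker\psi$. By (M), $Mw=0$. Now (8) gives $MU=MW_{\nu'}\subset\ker\psi$, so $M=0$. This proves that $\dim V_{\nu'}\le\nu-\nu'$.

Let $\Gamma$ be an obstruction of degree at most $\ell$ for $\tau=(\sigma,\dots,\sigma+(d-1)h)$. Since $W(\tau)=e^{\sigma A}W_d$, Proposition 7 applies to the map $e^{\sigma A}\Gamma=\Gamma\circ e^{\sigma A}$. It gives
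$$\Gamma(\xi)\in e^{-\sigma A}\mathcal D\xi\quad\text{on a Zariski dense set.}\tag{9}$$
If $\mathcal D=0$, there is thus no obstruction for any $\sigma$. Assume that $k=\dim\mathcal D>0$.

By Lemma 9, $\mathcal D$ has a basis $M,ZM,\dots,Z^{k-1}M$, with $\dim\mathcal AM\ge d+k$. The submodule $MU^\circ$ lies in $\ker\psi$, so it is zero. Hence $MU$ is a quotient of $U/U^\circ$. It has the same annihilator as $M$. Therefore
$$MU\text{ is cyclic},\qquad \dim MU=\dim\mathcal AM\ge d+k.\tag{10}$$

### Step 3. The eigenvalues of $M$.

On the cyclic module $MU_\lambda$, the map $M$ acts as a polynomial in $A$. So it has a single eigenvalue $c_\lambda$ there. Put $c_\lambda=0$ if $MU_\lambda=0$. Every eigenvalue of $M$ on $U_\lambda$ is $c_\lambda$ or $0$. We claim that
$$\Lambda^*=\{\lambda:c_\lambda\ne0\}\quad\text{has rational rank at least }k.\tag{11}$$

Let $\lambda\in\Lambda_1$ satisfy $\dim MU_\lambda=\nu_\lambda$. Then $(A-\lambda)^{\nu_\lambda-1}U_\lambda$ is an $M$-invariant line. Its image under $M$ is $(A-\lambda)^{\nu_\lambda-1}MU_\lambda\ne0$. So $\lambda\in\Lambda^*$.

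By (10), the integers $\nu_\lambda-\dim MU_\lambda$ are nonnegative, and their sum is at most $\nu-d-k=r_1-k$. Hence at most $r_1-k$ elements of $\Lambda_1$ lie outside $\Lambda^*$. This proves (11).

### Step 4. The choice of $\sigma$.

Choose a basis of each $U_\lambda$ in which the commuting maps $A$ and $M$ are upper triangular. If a nonzero element of $\mathcal D$ kills $\xi$, then $M\xi$ lies in a submodule of $MU$ of dimension less than $k$. By (10) there are finitely many such submodules, and each has codimension at least $d+1\ge2$ in $MU$. So, by (9), Lemma 8 applies to $\Gamma$ and $e^{-\sigma A}\mathcal D$.

Write the matrix in (6) as $M_\alpha=e^{-\sigma A}\sum_{i<k}b_iZ^iM$, where $(b_i)\ne0$. Then (6) becomes
$$\sum_{i=0}^{k-1}b_i\sum_{\lambda\in\Lambda^*}\phi(\lambda)\,n_\lambda c_\lambda e^{-\sigma\lambda}z_\lambda^i=0\qquad\text{for every $\mathbb Q$-linear }\phi.\tag{12}$$
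Here $n_\lambda$ is the sum of $\alpha_q+1$ over the basis vectors of $U_\lambda$ with $M_{qq}=c_\lambda$. It is an integer with $1\le n_\lambda\le m+\ell$.

By (11), the rationally independent $k$-element subsets of $\Lambda^*$ are the bases of a matroid. The weights $\operatorname{Im}\lambda$ are distinct. By the greedy algorithm, a unique basis $J_0$ maximizes $\sum_{\lambda\in J}\operatorname{Im}\lambda$.

For $\beta\in J_0$, choose a $\mathbb Q$-linear $\phi_\beta$ with $\phi_\beta(\lambda)=\delta_{\beta\lambda}$ for $\lambda\in J_0$. With these $\phi_\beta$, equations (12) form a $k\times k$ system for $(b_i)$. By the Cauchy–Binet formula its determinant is
$$\sum_{J\subset\Lambda^*,\,|J|=k}\det\big(\phi_\beta(\lambda)\big)_{\beta\in J_0,\lambda\in J}\ \det\big(z_\lambda^i\big)_{\lambda\in J,\,0\le i<k}\ \prod_{\lambda\in J}n_\lambda c_\lambda e^{-\sigma\lambda}.\tag{13}$$
Only rationally independent sets $J$ contribute. The term $J=J_0$ is nonzero, because its second factor is a Vandermonde determinant. No other contributing term has the same frequency in $\sigma$. So (13) is a nonzero exponential polynomial in $\sigma$.

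The numbers $c_\lambda$ do not depend on $\sigma$, and there are finitely many possible vectors $(n_\lambda)$. Hence in any bounded interval only finitely many $\sigma$ admit an obstruction of degree at most $\ell$. By Lemma 5, this proves the statement about equally spaced delays.

Finally, the condition that (4) be the whole space for all $j\le\ell$ says that certain matrices, analytic in $\tau\in\mathbb R^d$, have full rank. We have shown that it holds for some $\tau$. So it holds outside the zero set of a nonzero analytic function. ∎

**Remark.** At a resonance the exceptional set must depend on $\ell$. Take $n=1$ and simple roots $\pm\mathrm i,\pm2\mathrm i$. Then $d=3$ and $k=1$, and $M$ is invertible and can be chosen real. For positive integers $a,b$, the map
$$(\xi_{\mathrm i}\xi_{-\mathrm i})^{a-1}(\xi_{2\mathrm i}\xi_{-2\mathrm i})^{b-1}e^{-\sigma A}M\xi$$
is an obstruction whenever $a\operatorname{Im}(c_{\mathrm i}e^{-\mathrm i\sigma})+2b\operatorname{Im}(c_{2\mathrm i}e^{-2\mathrm i\sigma})=0$. Such $\sigma$ are dense in any interval on which the two imaginary parts have opposite signs.

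## 5. Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Put $W=W(\tau)$, and let $w$ generate $U$. If $I$ is an ideal of dimension $\rho$, then $(Iw)^\perp$ is a $B$-invariant subspace of dimension $m-\rho$. By assumption it meets $W^\perp=\ker E_\tau$ trivially. So $Iw+W=U$, and Proposition 7 applies with $U^\circ=0$.

Since $A$ is cyclic, its commutant is $\mathcal A$. Thus $\mathcal D(W)$ is the transpose of $\mathcal D_\tau$. Part (a) now follows from Proposition 7 and Lemma 5.

For (b), we first check the hypothesis of Lemma 8. Let $\xi$ lie outside the finitely many submodules of codimension at least $2$. Then its annihilator in $\mathcal A$ has dimension at most $1$. If a nonzero $M\in\mathcal D(W)$ killed $\xi$, then $\mathbb CM$ would be an ideal. This would give $\psi MU=\psi M\mathcal AW=0$, contrary to (M). So Lemma 8 applies to $\mathcal D(W)$ in a Jordan basis of $A$.

Suppose that $\Gamma$ is an obstruction, and expand it as in Lemma 8. By (O1) and uniqueness, each monomial $\xi^\alpha$ that occurs is $T$-invariant. By rational independence, it has the same degree in the coordinates of $U_\lambda$ as in those of $U_{-\lambda}$.

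Let $M\neq0$ be the leading matrix $M_\alpha$, and let $c_\lambda$ be its single eigenvalue on $U_\lambda$. Then (6) reads $\sum_\lambda\phi(\lambda)n_\lambda c_\lambda=0$, with $n_\lambda=n_{-\lambda}>0$. The values of $\phi$ at the roots in the upper half-plane are arbitrary. Hence $c_\lambda=c_{-\lambda}$ for all $\lambda$. So $\operatorname{tr}(XM)=0$ for all $X\in\mathfrak t$, contrary to the assumption. ∎

In the setting of [CL1], use eigencoordinates with $C=(1,\dots,1)$ and $P=(1/\Delta'(\lambda))_\lambda$. The invariant subspaces are then the coordinate subspaces, which gives the condition on minors. For $M=\operatorname{diag}(c_\lambda)$, the trace conditions say that $c_\lambda=c_{-\lambda}$, and $E_\tau MP=0$ becomes a square system that is nonsingular exactly when (2) holds. The exponentials are linearly independent, so these conditions define an open dense set of delays.

*Proof of Theorem 4.* Minimality and the hypotheses of Theorem 3(a) are finitely many full-rank conditions. They are polynomial in $(C,P)$ and analytic in $\tau\in\mathbb R^d$. It is enough to satisfy them once.

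Take $h$ as in Theorem 1, and now put $Z=e^{hB}$. Choose a real cyclic row vector $c$ and a real cyclic column vector $u$ for $B$. Let $C$ have rows $c,cZ,\dots,cZ^{n-1}$. Let the first two columns of $P$ be $u$ and $Z^{nd}u$. This triple is minimal. Put $\tau_i=(i-1)nh$.

The rows of $E_\tau$ are $cZ^i$, $0\le i<nd$. Suppose that $v\in\ker E_\tau$ lies in an invariant subspace of dimension $m-\rho\le nd$. Then $cZ^iv=0$ for all $i$, so $v=0$.

Suppose next that $M\in\mathcal D_\tau$. Then $cZ^iMu=0$ for $0\le i<2nd$. By (3), $2nd\ge2(m-\rho)\ge m$. So $Mu=0$, and hence $M=0$. ∎

## 6. Proof of Theorem 2

Faria and Magalhães [FM2] showed how to place a prescribed matrix in the spectrum of a linear delay equation. We also need to prescribe $C$ and $P$, and to exclude other critical roots.

**Lemma 10.** Every real minimal triple $(C,B,P)$, with the spectrum $\Lambda$ of $B$ on the imaginary axis, is the critical triple of some $L$.

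*Proof.* We use two standard facts. First, if $L$ has critical triple $(C,B,P)$, then the principal parts of $\Delta(z)^{-1}$ at its imaginary poles add up to $C(z-B)^{-1}P$ [HV, Ch. 7]. Second, this rational function determines a minimal triple up to a change of basis [S]. So it suffices to produce the principal parts of $H(z)=C(z-B)^{-1}P$.

Let $\lambda\in\Lambda$. By minimality, $C$ is injective on $\ker(\lambda-B)$ and $P$ maps onto $\operatorname{coker}(\lambda-B)$. Choose $K_0$ so that $PK_0C$ induces an isomorphism from this kernel to this cokernel. Then $\lambda-B+\varepsilon PK_0C$ is invertible for small $\varepsilon\ne0$. Thus $\det(\lambda-B+PKC)$ is a nonzero polynomial in $K$.

For a general real invertible $K$, the function
$$\Delta_0(z)=(K^{-1}+H(z))^{-1}=K-KC(z-B+PKC)^{-1}PK$$
is therefore holomorphic at every point of $\Lambda$.

The functions $\theta^je^{z\theta}$ are linearly independent on $[-R,0]$. So we can choose $L$ to give $\Delta$ any conjugation-symmetric finite jets at finitely many points. Make $\Delta$ agree with $\Delta_0$ to order $2m$ on $\Lambda$. The poles of $\Delta_0^{-1}$ have order at most $m$, so $\Delta^{-1}-H$ is holomorphic at $\Lambda$.

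It remains to remove the finite set $\Lambda'$ of other imaginary zeros of $\det\Delta$. Fix $q\ge2m$ larger than the multiplicities of all the imaginary zeros. The interpolation map is onto, and it stays onto when its nodes move slightly. So for small $\varepsilon>0$ there are operators $L_\varepsilon\to L$ such that $\Delta_\varepsilon$ has the same $q$-jets as $\Delta$ on $\Lambda$, and $\Delta_\varepsilon(\cdot-\varepsilon)$ has the same $q$-jets as $\Delta$ on $\Lambda'$.

By Rouché's theorem, the zeros of $\det\Delta_\varepsilon$ near $\Lambda\cup\Lambda'$ are exactly $\Lambda\cup(\Lambda'-\varepsilon)$. On the rest of the imaginary axis $\Delta^{-1}$ is bounded, so $\Delta_\varepsilon$ is invertible there. Thus $L_\varepsilon$ has the required triple. ∎

A linear map $\Gamma(\xi)=M\xi$ is an obstruction exactly when
$$0\ne M\in\mathcal D(W(\tau))\quad\text{and}\quad\operatorname{tr}(XM)=0\ \text{ for all }X\in\mathfrak t.$$
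By Lemma 5, it suffices for (a) and (b) to find such an $M$.

**Part (a).** Here $\dim\mathcal A=m$. For $M\in\mathcal A$, the conditions $\psi Me^{\tau_iA}C^\top=0$ are $d$ scalar equations. The trace conditions are $r$ more. Since $d+r<m$, there is a nonzero solution.

**Part (b).** Decompose $\mathbb R^m=V_1\oplus V_2\oplus V_2'\oplus V_3$ into real $A$-invariant subspaces as follows.

* $V_1$ consists of the largest block at each $\lambda\in\Lambda_1$.
* Each of $V_2$ and $V_2'$ consists of one largest block at each $\lambda\notin\Lambda_1$.
* $V_3$ consists of the remaining blocks.

Let $Q$ be the identity on $V_1$, an isomorphism $V_2\to V_2'$ commuting with $A$, and zero on $V_2'\oplus V_3$. Both $V_1\oplus V_2$ and $\operatorname{im}Q$ are cyclic of dimension $\nu$.

Take $n=1+m-\nu$. Let the first column of $C^\top$ generate $V_1\oplus V_2$, and let the other columns be a basis of $\ker Q$. Let the first row of $\psi$ restrict to a generator of $(\operatorname{im}Q)^*$, and let the other rows be a basis of $(\operatorname{im}Q)^\perp$. Then (M) holds, so Lemma 10 gives a system with this triple.

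The matrices $M=aQ$, $a\in\mathcal A$, commute with $A$ and form a space of dimension $\nu$. Only the $(1,1)$ entry of $\psi Me^{\tau_iA}C^\top$ can be nonzero. So $M\in\mathcal D(W(\tau))$ amounts to $d$ equations.

Moreover, $\operatorname{tr}(XaQ)=\operatorname{tr}(Xa|_{V_1})$ depends on $X$ only through $X|_{V_1}$. These restrictions form a space of dimension $r_1$, so the trace conditions amount to $r_1$ equations. If $d+r_1<\nu$, there is a nonzero solution.

**Part (c).** We count dimensions, as in [CL1, Theorem 5.4]. Let $\mathcal I_\ell$ be the space of $G$-invariant polynomials on $U$ of degree less than $\ell$, without constant term.

By Rosenlicht's theorem [R], the transcendence degree of the field of rational invariants equals the codimension of a general orbit. It is therefore at least $m-\rho$.

Write a rational invariant in lowest terms as $f/g$. The flow $e^{tA}$ multiplies $f$ and $g$ by the same factor $e^{\kappa t}$. Here $\kappa$ is a sum of eigenvalues of $A$, so it is imaginary. Let $\bar g$ be $g$ with conjugated coefficients. Since $A$ is real, $f\bar g$ and $g\bar g$ are invariant, and their quotient is $f/g$. So there are $m-\rho$ algebraically independent polynomial invariants. Counting monomials in them gives $\dim\mathcal I_\ell\ge c\,\ell^{m-\rho}$ for some $c>0$ and all large $\ell$.

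The maps $\Gamma=\sum_{0\le i<\nu}f_i(\xi)A^i\xi$, with $f_i\in\mathcal I_\ell$, satisfy (O1). They form a space of dimension $\nu\dim\mathcal I_\ell$, because the vectors $A^i\xi$ are independent for general $\xi$. Each $\operatorname{div}(X\Gamma)$ lies in $\mathcal I_\ell$, so (O3) imposes at most $r\dim\mathcal I_\ell$ conditions.

By the proof of Lemma 5, the maps with terms of degrees $2,\dots,\ell$ that satisfy (O1) and (O3) form the complexified dual of the target of $\mathcal F_\tau$ for $s=0$. That target therefore has dimension at least
$$(\nu-r)\dim\mathcal I_\ell\ge c\,\ell^{m-\rho}.$$
The source has dimension $O(\ell^{nd})$. If $nd<m-\rho$, the polynomial map $\mathcal F_\tau$ cannot be onto for large $\ell$. ∎

**What is not determined.** A particular nongeneric system with $n\ge2$ may need fewer than $d(B)$ delays, and we give no formula for each such system. If one asks only for jets without parameters, the optimal number for a scalar equation is still $m-r$ when the critical roots are simple. With Jordan blocks, our results place that number at $m-r-1$ or $m-r$.
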